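# Shifted Poisson structures on $BG$: a short proof without descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Safronov classified the $n$-shifted Poisson structures, $n\ge1$, on the classifying stack of an algebraic group $G$. For $n=1$ they are the quasi-Poisson structures on $G$. We give a short proof for arbitrary $G$. An averaging argument shows that the relevant part of the dg Lie algebra of polyvectors on $BG$ is determined by the existence of a restriction map to the formal neighbourhood of the base point. Multiplicative multivector fields on $G$ admit such a map too, and the classification follows.

## 1. Introduction

Let $k$ be a field of characteristic zero, and let $G$ be an algebraic group over $k$ with Lie algebra $\mathfrak g$ and formal group $\widehat G$. We do not assume that $G$ is connected, reductive or affine. Put $V=\bigoplus_p\wedge^p\mathfrak g$. For $a\in V$, let $a^R$ and $a^L$ be the right- and left-invariant multivector fields with value $a$ at the unit $e$.

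A multivector field $\pi$ on $G$ is *multiplicative* if $\pi(gh)=\pi(g)h+g\pi(h)$. A *quasi-Poisson structure* [KS] is a multiplicative bivector field $\pi$ together with $\phi\in\wedge^3\mathfrak g$ such that
$$\tfrac12[\pi,\pi]=\phi^R-\phi^L,\qquad [\pi,\phi^R]=0. \tag{1}$$
These are the objects of a groupoid $\mathrm{QPois}(G)$. A morphism $(\pi,\phi)\to(\tilde\pi,\tilde\phi)$ is a *twist*, that is, an element $\lambda\in\wedge^2\mathfrak g$ with
$$\tilde\pi=\pi+\lambda^R-\lambda^L,\qquad \tilde\phi^R=\phi^R+[\pi,\lambda^R]+\tfrac12[\lambda^R,\lambda^R]. \tag{2}$$
Twists compose by addition.

Let $\mathrm{Pois}(BG,n)$ be the space of $n$-shifted Poisson structures on $BG$ in the sense of [CPTVV].

**Theorem A** (Safronov [Saf, Proposition 2.6 and Theorem 2.9]).

1. *For $n>2$, the space $\mathrm{Pois}(BG,n)$ is contractible.*
2. *The space $\mathrm{Pois}(BG,2)$ is equivalent to the set $\mathrm{Sym}^2(\mathfrak g)^G$.*
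3. *The space $\mathrm{Pois}(BG,1)$ is equivalent to the groupoid $\mathrm{QPois}(G)$.*

### Previous proofs

Reductive groups were treated in [CPTVV, §3.1], and the case $n=2$ also appears in [Pri, Examples 3.31]. The substance of the theorem is part 3.

Safronov proves it by descent. He writes $BG$ as the quotient of $B\widehat G$ by the de Rham stack $G_{\mathrm{dR}}$ and determines the action of $G_{\mathrm{dR}}$ on polyvectors. He then commutes the Maurer–Cartan functor with a cosimplicial limit, computes the resulting limit of groupoids, and matches the descent equations with (1) and (2).

For connected affine $G$, part 3 also follows from his theorem on source-connected groupoids [Saf, Theorem 3.29]. That proof uses the van Est map, obstruction theory along the weight filtration, and a comparison of two Cartesian squares of groupoids. The Lie algebra analogue was reproved in [KLS]. I know of no other proof of part 3 for general $G$.

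### What is new

Our proof needs no action of $G_{\mathrm{dR}}$, no cosimplicial limit and no induction on the weight. It does not first classify Poisson structures on $B\widehat G$, and it uses no result of [Saf]. These steps are replaced by one elementary observation, Proposition 3, which treats connected and disconnected groups together. It gives a statement stronger than part 3.

**Theorem B.** *There are quasi-isomorphisms of graded dg Lie algebras*
$$\tau\big(\mathrm{Pol}(BG,1)[2]\big)\xrightarrow{\ \sim\ }Q\xleftarrow{\ \sim\ }\mathcal V .$$
*Here $\tau$ is the truncation defined in §3, $Q$ is an explicit subquotient of the Chevalley–Eilenberg complex $C^\bullet(\mathfrak g,V)$, and $\mathcal V$ is the two-term dg Lie algebra $V\to\{\text{multiplicative multivector fields}\}$.*

The truncation does not change the Maurer–Cartan space, and (1) and (2) are the Maurer–Cartan equation and the gauge action of $\mathcal V$.

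Several ingredients are borrowed. The algebra $\mathcal V$ and its relation to quasi-Poisson structures are due to Bonechi, Ciccoli, Laurent-Gengoux and Xu [BCLX], building on [LW, ILX]; we reprove what we need. The idea of using the van Est map in degrees 0 and 1 comes from the proof of [Saf, Theorem 3.29]. The truncation appears, for Lie algebroids, in [Saf, Remark 3.13].

## 2. Conventions and standard facts

A *graded dg Lie algebra* is a dg Lie algebra $L=\bigoplus_{p\ge0}L(p)$ whose differential preserves the *weight* $p$ and whose bracket has weight $-1$. Let $\Omega_m$ be the algebra of polynomial forms on the $m$-simplex. The simplicial set $\mathrm{MC}(L)$ has as $m$-simplices the formal sums
$$\alpha=\sum_{p\ge2}\alpha_p,\qquad \alpha_p\in(L(p)\otimes\Omega_m)^1,\qquad d\alpha+\tfrac12[\alpha,\alpha]=0 .$$
It depends only on the part $L^{\ge2}$ of weight at least 2. We use two standard properties.

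* The functor $\mathrm{MC}$ sends quasi-isomorphisms to weak equivalences [DR, Theorem 1.1].
* If $L^{\ge2}$ is nilpotent and lies in degrees $\ge0$, then $\mathrm{MC}(L)$ is equivalent to the groupoid of Maurer–Cartan elements and gauge transformations of $L^{\ge2}$ [Hin, Proposition 2.2.3].

We say that an element of weight $p$ and degree $j$ has *level* $j-p+2$. The differential raises the level by one, and the bracket of elements of levels $i$ and $i'$ has level $i+i'-1$. **We write $H^i(L)$ for the cohomology in level $i$**, summed over all weights.

### The big bracket

The basic example [KS] is
$$P=C^\bullet(\mathfrak g,V)=\wedge\mathfrak g^*\otimes\wedge\mathfrak g .$$
The summand $C^i(\mathfrak g,\wedge^p\mathfrak g)$ has weight $p$ and level $i$. The differential is the Chevalley–Eilenberg differential, so $(da)(x)=\mathrm{ad}_xa$ for $a\in V$ and $x\in\mathfrak g$. The bracket is the biderivation given on generators by
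$$\{\xi,x\}=\{x,\xi\}=\xi(x),\qquad \{\mathfrak g,\mathfrak g\}=\{\mathfrak g^*,\mathfrak g^*\}=0 .$$
Thus $\{V,V\}=0$. An element $D\in\mathrm{Hom}(\mathfrak g,\wedge^p\mathfrak g)$ of level 1 acts on the algebra $V$ by the derivation of degree $p-1$ with
$$\{D,x\}=(-1)^pD(x)\qquad(x\in\mathfrak g). \tag{3}$$
In particular, $D$ is determined by its action on $V$. The adjoint action makes $G$ act on $P$ by dg Lie automorphisms.

### Polyvectors on $BG$

Put $\mathcal L_n=\mathrm{Pol}(BG,n)[n+1]$. We need two facts from the foundations of shifted Poisson geometry.

**(F1)** *$\mathcal L_n$ is a graded dg Lie algebra, $\mathrm{Pois}(BG,n)\simeq\mathrm{MC}(\mathcal L_n)$, and as complexes*
$$\mathcal L_n(p)\simeq R\Gamma\big(BG,\mathrm{Sym}^p(\mathfrak g[-n])\big)[n+1].$$

This is the general description of shifted Poisson structures [CPTVV, §§2.4 and 3.1], applied to the tangent complex $\mathbb T_{BG}=\mathfrak g[1]$. For the Maurer–Cartan formulation see [MS, §1.4].

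**(F2)** *There is a morphism of graded dg Lie algebras $\rho:\mathcal L_1\to P$ which induces the restriction maps $H^i(BG,V)\to H^i(\mathfrak g,V)$.*

The map $\rho$ is evaluation at the base point. Indeed, [CPTVV] defines $\mathrm{Pol}(X,n)$ as the global sections of a prestack of graded Poisson algebras on $X_{\mathrm{dR}}$. Its value at $x\in X(k)$ is the algebra of (Tate) polyvectors of the graded mixed algebra $\mathbb D(\widehat X_x)$ attached to the formal completion at $x$. So evaluation at $x$ preserves brackets by definition. On underlying complexes it is pullback along $\widehat X_x\to X$ [CPTVV, §§2.3–2.4].

For the base point of $BG$ we have $\widehat X_x=B\widehat G$. The algebra $\mathbb D(B\widehat G)$ is the algebra $C^\bullet(\mathfrak g)$ of invariant forms on $\widehat G$, and a representation $W$ corresponds to the module $C^\bullet(\mathfrak g,W)$ [CPTVV, Theorem 2.2.2 and Proposition 3.6.3]. (This concerns only $\widehat G$, which by Rosenlicht's decomposition is always the formal group of some affine group.) The graded algebra $C^\bullet(\mathfrak g)$ is free on $\mathfrak g^*[-1]$, so its derivations form the free module on the contractions with elements of $\mathfrak g$. Its dg Lie algebra of 1-shifted polyvectors is therefore $P$. We take a cofibrant model of $\mathcal L_1$, so that $\rho$ is a strict morphism.

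We use nothing about the bracket of $\mathcal L_1$ except the existence of $\rho$.

## 3. Truncation, and the cases $n\ge2$

Let $\tau L\subset L$ be spanned by the elements of level $\le0$ and the closed elements of level 1. It is a graded dg Lie subalgebra. It has the same cohomology as $L$ in levels $\le1$, and none in higher levels.

**Lemma 1.** $\mathrm{MC}(\tau L)=\mathrm{MC}(L)$.

*Proof.* A simplex $\alpha$ involves only elements of $L$ of weight $p\ge2$ and degree $j\le1$. These have level $\le0$ unless $(p,j)=(2,1)$. The Maurer–Cartan equation has no bracket term in weight 2. Its component in $L(2)^2\otimes\Omega^0_m$ therefore says that the component of $\alpha$ in $L(2)^1\otimes\Omega_m^0$ is killed by the differential of $L$. ∎

*Proof of Theorem A, parts 1 and 2.* By (F1), the cohomology of $\mathcal L_n(p)$ lies in degrees $\ge np-n-1$, that is, in levels $\ge(n-1)(p-1)$. For $n,p\ge2$ this bound exceeds 1 unless $n=p=2$.

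So for $n>2$ the algebra $(\tau\mathcal L_n)^{\ge2}$ is acyclic, and $\mathrm{MC}(\mathcal L_n)$ is contractible by Lemma 1.

For $n=2$, the only cohomology of $(\tau\mathcal L_2)^{\ge2}$ is $S=\mathrm{Sym}^2(\mathfrak g)^G$, in weight 2 and degree 1. This is the top degree in weight 2, and all brackets have weight $\ge3$. Hence the projection onto the abelian Lie algebra $S[-1]$ is a quasi-isomorphism of graded dg Lie algebras. A simplex of $\mathrm{MC}(S[-1])$ is a closed, hence constant, $S$-valued function. So $\mathrm{MC}(S[-1])$ is the discrete set $S$. ∎

## 4. The averaging argument

Let $W$ be a finite-dimensional representation of $G$. Identities involving elements of $G$ may be checked over $\bar k$.

In characteristic zero, $W^{\mathfrak g}$ is the space of invariants of the identity component $G^\circ$. Averaging over the finite group $(G/G^\circ)(\bar k)$ gives a projection $W^{\mathfrak g}\to W^G$. It is Galois-invariant, hence defined over $k$. Writing $N(W)$ for its kernel, we have
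$$W^{\mathfrak g}=W^G\oplus N(W). \tag{4}$$
Every $G$-equivariant endomorphism of $W^{\mathfrak g}$ commutes with averaging, so it preserves $N(W)$.

The group $H^1(BG,W)$ classifies extensions $0\to W\to E\to k\to0$ of representations. Equivalently, it is the space of *cocycles*, meaning morphisms $c:G\to W$ with $c(gh)=c(g)+g\,c(h)$, modulo those of the form $g\mapsto gw-w$. Restriction to $H^1(\mathfrak g,W)$ takes an extension to the underlying extension of $\mathfrak g$-modules. It takes a cocycle $c$ to its derivative $c'$ at $e$.

**Lemma 2.** *The restriction map $H^1(BG,W)\to H^1(\mathfrak g,W)$ is injective, and its image consists of $G$-invariant classes.*

*Proof.* If an extension $E$ splits over $\mathfrak g$, lift $1\in k$ to $E^{\mathfrak g}$ and average. This splits $E$ over $G$.

For a cocycle $c$, expanding $c(hg)=c(g\cdot g^{-1}hg)$ on both sides gives
$$g\,c(g^{-1}hg)=c(h)+h\,c(g)-c(g).$$
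Differentiating in $h$ at $e$ gives $g\cdot c'=c'+d(c(g))$. ∎

We may thus regard $H^i(BG,V)$ as a subspace of $H^i(P)=H^i(\mathfrak g,V)$ for $i=0,1$. Call a morphism $f:L\to P$ of graded dg Lie algebras a *van Est morphism* if

* $H^i(L)=0$ for $i<0$, and
* $f$ maps $H^i(L)$ isomorphically onto $H^i(BG,V)$ for $i=0,1$.

By (F1), (F2) and Lemma 2, $\rho$ is a van Est morphism.

Let $Z\subset C^1(\mathfrak g,V)$ be the space of closed elements whose class lies in $H^1(BG,V)$. Put $N=N(V)$ and
$$Q=\big(V/N\xrightarrow{\ d\ }Z\big),$$
in levels 0 and 1. This subquotient of $P$ depends only on $G$.

**Proposition 3.** *Let $f:L\to P$ be a van Est morphism. Then the bracket of $P$ induces a bracket on $Q$, and $f$ induces a quasi-isomorphism of graded dg Lie algebras $\tau L\to Q$.*

*Proof.* The image of $H^1(L)$ in $H^1(P)$ is closed under the bracket, so $Z$ is too. Hence $V\oplus Z$ is a dg Lie subalgebra of $P$. It contains $f(\tau L)$, since $P$ vanishes in negative levels.

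We claim that $N$ is a dg ideal of $V\oplus Z$. We have $dN=0$ and $\{V,N\}=0$. For $z\in Z$, the operator $\{z,-\}$ preserves $H^0(P)=V^{\mathfrak g}$, and its action there depends only on the cohomology class of $z$. This class is $G$-invariant by Lemma 2. So the operator is $G$-equivariant on $V^{\mathfrak g}$, and it preserves $N$. This proves the claim.

We obtain a morphism $\tau L\to(V\oplus Z)/N=Q$. By (4) and the definition of $Z$,
$$H^0(Q)=V^{\mathfrak g}/N\cong V^G,\qquad H^1(Q)=Z/dV=H^1(BG,V).$$
The hypothesis on $f$ now says that $\tau L\to Q$ is a quasi-isomorphism. ∎

## 5. Multiplicative multivector fields

We construct a second van Est morphism. The material of this section is classical [LW, KS, ILX, BCLX], and we include the proofs to fix the signs. For the Schouten bracket, a $p$-vector field $u$ has degree $p-1$, and $[u,-]$ is a derivation of that degree of the wedge product. For $p=1$ it is the Lie derivative.

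Let $M$ be the space of multiplicative multivector fields. The formula $c_\pi(g)=\pi(g)g^{-1}$ identifies $M$ with the space of cocycles $G\to V$. In particular, every $\pi\in M$ vanishes at $e$. The field $a^R-a^L$ lies in $M$, with cocycle $g\mapsto a-\mathrm{Ad}_ga$.

Write $(u,v)\sim w$ if $w(gh)=u(g)h+g\,v(h)$. This says that multiplication $G\times G\to G$ relates $u\oplus v$ to $w$. The Schouten bracket preserves relatedness, so
$$(u_1,v_1)\sim w_1\ \text{ and }\ (u_2,v_2)\sim w_2\quad\Longrightarrow\quad([u_1,u_2],[v_1,v_2])\sim[w_1,w_2].$$
A field $u$ is multiplicative if and only if $(u,u)\sim u$. It is right-invariant if and only if $(u,0)\sim u$, and left-invariant if and only if $(0,u)\sim u$. It follows that:

* $M$ is closed under the bracket;
* bracketing with $\pi\in M$ preserves right-invariance and left-invariance;
* $[a^R,b^L]=0$ for all $a,b\in V$.

Moreover, $[\pi,a^R-a^L]$ lies in $M$ and so vanishes at $e$. Hence a single element $\delta_\pi a\in V$ satisfies
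$$[\pi,a^R]=(\delta_\pi a)^R,\qquad[\pi,a^L]=(\delta_\pi a)^L. \tag{5}$$
By the Leibniz and Jacobi identities, $\pi\mapsto\delta_\pi$ is an action of $M$ on the algebra $V$ by derivations. Since $\pi(e)=0$,
$$\delta_\pi x=-[x^R,\pi](e)=-c'_\pi(x)\qquad(x\in\mathfrak g). \tag{6}$$

Define $\mathcal V=V\oplus M$, with $V$ in level 0, $M$ in level 1, and $p$-vectors in weight $p$. Give it the semidirect product bracket: the Schouten bracket on $M$, together with $[\pi,a]=\delta_\pi a$ and $[V,V]=0$. Set $dM=0$ and
$$da=(-1)^p(a^R-a^L)\qquad(a\in\wedge^p\mathfrak g).$$
The Leibniz rule for $d[\pi,a]$ follows from (5). For $d[a,b]$ it reads $[da,b]+(-1)^p[a,db]=0$. This holds because $[da,b]^R=(-1)^p[a^R,b^R]$ and, by antisymmetry, $[a,db]^R=-[a^R,b^R]$. So $\mathcal V$ is a graded dg Lie algebra, and $\tau\mathcal V=\mathcal V$.

**Lemma 4.** *Define $\sigma:\mathcal V\to P$ by $\sigma(a)=a$ for $a\in V$, and $\sigma(\pi)=(-1)^{p-1}c'_\pi$ for $\pi\in M$ of weight $p$. Then $\sigma$ is a van Est morphism.*

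*Proof.* The map $\pi\mapsto(-1)^{p-1}c_\pi$ identifies the complex $\mathcal V$ with
$$V\longrightarrow\{\text{cocycles }G\to V\},\qquad a\longmapsto(g\mapsto\mathrm{Ad}_ga-a).$$
Under this identification, $\sigma$ is differentiation of cocycles. So $\sigma$ is a chain map, and by Lemma 2 it has the required effect on cohomology.

By (3) and (6), the derivations $\{\sigma\pi,-\}$ and $\delta_\pi$ agree on $\mathfrak g$, hence on $V$. So $\sigma$ preserves the brackets $[\pi,a]$. By the Jacobi identity, both $\sigma[\pi_1,\pi_2]$ and $\{\sigma\pi_1,\sigma\pi_2\}$ act on $V$ as the graded commutator of $\delta_{\pi_1}$ and $\delta_{\pi_2}$. They are therefore equal, by (3). Finally, both brackets vanish on $V\times V$. ∎

## 6. The case $n=1$

*Proof of Theorem B.* Apply Proposition 3 to $\rho$ and to $\sigma$. ∎

*Proof of Theorem A, part 3.* By (F1), Lemma 1 and Theorem B,
$$\mathrm{Pois}(BG,1)\simeq\mathrm{MC}(\mathcal L_1)=\mathrm{MC}(\tau\mathcal L_1)\simeq\mathrm{MC}(Q)\simeq\mathrm{MC}(\mathcal V).$$
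The algebra $\mathcal V^{\ge2}$ lies in degrees $\ge0$. It is nilpotent because its weights are at most $\dim\mathfrak g$. So $\mathrm{MC}(\mathcal V)$ is equivalent to its groupoid of Maurer–Cartan elements and gauge transformations.

An element of degree 1 is a sum $\alpha=\pi+\phi$ of a multiplicative bivector field and an element of $\wedge^3\mathfrak g$. We have
$$d\alpha+\tfrac12[\alpha,\alpha]=\big(\tfrac12[\pi,\pi]-\phi^R+\phi^L\big)+\delta_\pi\phi .$$
The two summands have weights 3 and 4, so the Maurer–Cartan equation is (1).

The degree 0 part is the abelian Lie algebra $\wedge^2\mathfrak g$. Since $[V,V]=0$, the gauge transformation $\exp(-\lambda)$ is
$$\alpha\longmapsto\alpha+d\lambda+[\alpha,\lambda]+\tfrac12[d\lambda,\lambda].$$
This is (2). The groupoid is therefore $\mathrm{QPois}(G)$. ∎

**Remark.** The equivalence matches a shifted Poisson structure with the quasi-Poisson structure that has the same image in $\mathrm{MC}(Q)$. For connected $G$ we have $N=0$, and this image is the underlying quasi-Lie bialgebra.

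For disconnected $G$ the quotient by $N$ is needed. Take $G=\mathbb G_m^3\rtimes\{\pm1\}$, with $-1$ acting by inversion. Then $Z=0$ and $N=\mathfrak g\oplus\wedge^3\mathfrak g$. Every $\phi\in\wedge^3\mathfrak g$ is a Maurer–Cartan element of $V\oplus Z$, but the only quasi-Poisson structure on $G$ is zero.

## References

[BCLX] F. Bonechi, N. Ciccoli, C. Laurent-Gengoux, P. Xu, *Shifted Poisson structures on differentiable stacks*, Int. Math. Res. Not. 2022, no. 9, 6627–6704.

[CPTVV] D. Calaque, T. Pantev, B. Toën, M. Vaquié, G. Vezzosi, *Shifted Poisson structures and deformation quantization*, J. Topol. 10 (2017), 483–584.

[DR] V. Dolgushev, C. Rogers, *A version of the Goldman–Millson theorem for filtered $L_\infty$-algebras*, J. Algebra 430 (2015), 260–302.

[Hin] V. Hinich, *Descent of Deligne groupoids*, Int. Math. Res. Not. 1997, no. 5, 223–239.

[ILX] D. Iglesias-Ponte, C. Laurent-Gengoux, P. Xu, *Universal lifting theorem and quasi-Poisson groupoids*, J. Eur. Math. Soc. 14 (2012), 681–731.

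[KLS] C. Kemp, R. Laugwitz, A. Schenkel, *Shifted Poisson structures on higher Chevalley–Eilenberg algebras*, arXiv:2412.12804.

[KS] Y. Kosmann-Schwarzbach, *Jacobian quasi-bialgebras and quasi-Poisson Lie groups*, Contemp. Math. 132 (1992), 459–489.

[LW] J.-H. Lu, A. Weinstein, *Poisson Lie groups, dressing transformations, and Bruhat decompositions*, J. Differential Geom. 31 (1990), 501–526.

[MS] V. Melani, P. Safronov, *Derived coisotropic structures I: affine case*, Selecta Math. 24 (2018), 3061–3118.

[Pri] J. P. Pridham, *Shifted Poisson and symplectic structures on derived $N$-stacks*, J. Topol. 10 (2017), 178–210.

[Saf] P. Safronov, *Poisson-Lie structures as shifted Poisson structures*, Adv. Math. 381 (2021), 107633. Numbering follows arXiv:1706.02623v2.
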